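\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{openproblem}{Open Problem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\No}{\textsc{No}}
\newcommand{\Yes}{\textsc{Yes}}
\newcommand{\Col}[1]{\textsc{$#1$-Coloring}}
\newcommand{\LCol}[1]{\textsc{$#1$-List-Coloring}}

\title{A Threshold Theorem for Coloring Graphs\\ with a Small Modulator to a Hereditary Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \Col{q} on graphs that are given with $k$ vertices whose deletion leaves a member of a hereditary class $\cF$. Jaffke and Jansen (2017) determined when this problem can be solved in time $\cO^*((q-\varepsilon)^k)$. They required $\cF$ to exclude a biclique, and they assumed the Strong Exponential Time Hypothesis, which has since been refuted. We treat all hereditary classes, and base our lower bounds on satisfiability with unbounded clause width.

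We show that every hereditary class has a combinatorially defined threshold $\tau\in\{2,3,\ldots,\infty\}$. For $q<\tau$ the problem can be solved in time $\cO^*(2^{o(k)})$. For $q>\tau$ it cannot, unless CNF-SAT with quasi-polynomially many clauses can be solved in subexponential time. For $q\ge 2\tau(\tau-1)$, even an $\cO^*((q-\varepsilon)^k)$ algorithm would beat exhaustive search on such formulas by an exponential factor. Thus, for every hereditary class, the existence of a subexponential algorithm is settled for all but at most one number of colors. We show that both answers occur at $q=\tau$.
\end{abstract}

\section{Introduction}

A graph with a feedback vertex set of size $k$ can be tested for $q$-colorability by trying the $q^k$ colorings of that set. Lokshtanov, Marx and Saurabh~\cite{LMS11} proved that a smaller base would give a faster algorithm for satisfiability. Jaffke and Jansen~\cite{JJ17} asked what happens when the remaining graph is not a forest but a member of some other class $\cF$. This leads to the following problem, whose parameterization goes back to Cai~\cite{Cai03}. Throughout, $q\ge3$ and $\cF$ are fixed.

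\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textsc{$q$-(List-)Coloring on $\cF+kv$ Graphs}\\
\textbf{Input:} A graph $G$, a set $X\subseteq V(G)$ with $G-X\in\cF$ (and lists $\Lambda\colon V(G)\to2^{[q]}$).\\
\textbf{Parameter:} $k=|X|$.\\
\textbf{Question:} Does $G$ have a proper $q$-coloring (that respects the lists)?}}
\end{center}

Jaffke and Jansen gave an $\cO^*((q-\varepsilon)^k)$ algorithm whenever the minimal \No-instances of \LCol{q} on $\cF$ have bounded size, a condition introduced by Jansen and Kratsch~\cite{JK13}. Their main theorem is a dichotomy for hereditary classes that \emph{exclude some biclique $K_{t,t}$}. Under the Strong Exponential Time Hypothesis (SETH), such a class admits an $\cO^*((q-\varepsilon)^k)$ algorithm exactly when its $(q+1)$-colorable members have bounded treedepth. Later work tied the base $q$ to SETH for modulators to small components~\cite{EFMR24} and to small treedepth~\cite{Lam24}.

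In October 2026, OpenAI~\cite{OAI26} and Anthropic~\cite{Ant26} gave subexponential algorithms for satisfiability with clauses of fixed width. These refute SETH, so the lower bound of the dichotomy needs a new foundation. Kundu et al.~\cite{KPSXZ26} used the new algorithms to solve \Col{q} in time $\cO^*(2^{o(k)})$ when $G-X$ has bounded treedepth. They also pointed out that for forests, lower bounds from satisfiability with \emph{unbounded} width remain meaningful.

None of this work classifies the classes that contain all bicliques. These include many classes on which list coloring is easy, such as cographs and $P_5$-free graphs. For them, neither treedepth nor the size of minimal \No-instances is the right criterion. A reduction needs one gadget for each clause, so what matters is whether large minimal \No-instances can be placed side by side.

We call a list coloring instance \emph{repeatable in $\cF$} if graphs of $\cF$ contain arbitrarily many disjoint induced copies of it, such that edges between different copies only join vertices with disjoint lists. The \emph{threshold} $\tau(\cF)$ is the least number of colors for which there are arbitrarily large repeatable minimal \No-instances. A companion number $\sigma(\cF)$ is defined in the same way from certain path-like instances (Definition~\ref{def:sigma}). Either number is $\infty$ if no number of colors qualifies.

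Let $c_\cF(q)$ be the infimum of the $c\ge1$ for which \Col{q} on $\cF+kv$ graphs can be solved in time $\cO^*(c^k)$, or $\infty$ if there is no such $c$. If \LCol{q} is polynomial on $\cF$, then $c_\cF(q)\le q$. Let $s\in[0,1]$ be the infimum of the $\delta\ge 0$ for which CNF-SAT with $N$ variables and at most $N^{\log N}$ clauses can be solved in time $\cO(2^{\delta N})$. To our knowledge, no bound better than $s\le1$ is known.

\begin{theorem}\label{thm:main}
Let $\cF$ be any hereditary graph class, let $\tau=\tau(\cF)$ and $\sigma=\sigma(\cF)$, and let $q\ge3$. Then $\tau\le\sigma\le\tau(\tau-1)$, and the following hold.
\begin{enumerate}
\item[(a)] If $q<\tau$, then \textsc{$q$-(List-)Coloring} on $\cF+kv$ graphs can be solved in time $\cO^*\bigl(2^{\cO(k\log\log k/\sqrt{\log k})}\bigr)$. In particular, $c_\cF(q)=1$.
\item[(b)] If $q>\tau$, then $c_\cF(q)\ge\max\{\sqrt2,\,q-\tau\}^{s}$.
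\item[(c)] If $q\ge2\sigma$, then $c_\cF(q)\ge q^{s}$.
\end{enumerate}
\end{theorem}

Hence, if $s=1$, every hereditary class is of one of two kinds. Either the problem is subexponential for every $q$, or for all large $q$ it has no $\cO^*((q-\varepsilon)^k)$ algorithm. Classes that exclude a biclique have $\tau\in\{2,\infty\}$, and for them we recover the treedepth boundary of~\cite{JJ17} (Corollary~\ref{cor:biclique}). Part (a) uses the new satisfiability algorithms only in its last step. Without them, our proof gives time $\cO^*((q-\varepsilon)^k)$.

Two examples show what changes for dense classes. There are arbitrarily large $5$-vertex-critical $2K_2$-free graphs~\cite{HMRSV15}, so the algorithms of~\cite{JJ17,KPSXZ26} do not cover $2K_2$-free graphs for $q\ge4$. Nevertheless this class has $\tau=\infty$: if an instance has an edge whose ends share a color, then two copies of it contain an induced $2K_2$. In contrast, $P_5$-free graphs are closed under disjoint union, so every instance on such a graph is repeatable. The same critical graphs now give $\tau\le4$, and the finiteness theorem for list $3$-coloring in~\cite{CGSZ17} gives $\tau=4$.

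Theorem~\ref{thm:main} says nothing about $q=\tau$. Our second result shows that, if $s>0$, this value cannot be decided even from the complete set of repeatable instances. It also shows that the bound $2\sigma$ is optimal.

\begin{theorem}\label{thm:tight}
For every $p\ge4$ there are hereditary classes $\cF_0,\cF_1,\cF_2$, each with $\tau=\sigma=p$, such that:
\begin{enumerate}
\item[(a)] $c_{\cF_0}(q)<q$ for all $3\le q\le2p-1$;
\item[(b)] $\cF_1$ and $\cF_2$ have the same repeatable instances, but $c_{\cF_1}(p)=1$ and $c_{\cF_2}(p)\ge p^{s}$.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} collects definitions and tools. The algorithms are in Section~\ref{sec:upper} and the reductions in Section~\ref{sec:lower}. Section~\ref{sec:tight} proves Theorem~\ref{thm:tight}, and Section~\ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[q]=\{1,\ldots,q\}$ and $n=|V(G)|$. Logarithms are binary, algorithms are deterministic, and $\cO^*$ hides polynomial factors. Constants, including degrees of polynomials, may depend on $\cF$ and $q$. Open and closed neighborhoods are denoted by $N(v)$ and $N[v]$. A class is \emph{hereditary} if it is closed under vertex deletion.

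\subsection{Instances and Thresholds}

A \emph{$q$-instance} is a pair $(H,\Lambda)$ of a graph and lists $\Lambda\colon V(H)\to2^{[q]}$. A \emph{subinstance} arises by deleting vertices. A \emph{restriction} arises by deleting vertices and shrinking lists. A \No-instance is \emph{minimal} if all its proper subinstances are colorable. In a minimal \No-instance on at least two vertices, all lists are nonempty. An edge is \emph{active} if the lists of its ends intersect. Only active edges affect colorability.

Lists can be simulated by adding a $q$-clique to the modulator $X$. We therefore always work with \LCol{q}. For a partial coloring $\beta$ of $X$, let $\Lambda_\beta$ be the lists on $G-X$ obtained by removing $\beta(x)$ from the list of every neighbor of $x$, for each colored vertex $x$. We call $\beta$ \emph{bad} if it violates a list or an edge of $G[X]$, or if $(G-X,\Lambda_\beta)$ is a \No-instance. Extensions of bad colorings are bad. A coloring of all of $X$ extends to $G$ if and only if it is not bad.

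\begin{definition}
An \emph{$m$-fold repetition} of $(H,\Lambda)$ is a graph obtained from $m$ disjoint copies of $(H,\Lambda)$ by adding any set of inactive edges between different copies. The instance is \emph{repeatable in $\cF$} if $\cF$ contains an $m$-fold repetition of it for every $m$. The \emph{threshold} $\tau(\cF)$ is the least $q$ for which there are arbitrarily large $q$-instances that are minimal \No-instances and repeatable in $\cF$.
\end{definition}

In a hereditary class, restrictions of repeatable instances are repeatable. A minimal \No-instance with one color has at most two vertices, so $\tau\ge2$.

The next definition extends to any number of colors the propagation paths that Chudnovsky, Goedgebeur, Schaudt and Zhong~\cite{CGSZ17} used for three colors.

\begin{definition}\label{def:sigma}
A \emph{$p$-propagation path} is a graph on vertices $v_1,\ldots,v_\ell$, where $\ell\ge2$, together with labels $b_0,\ldots,b_\ell\in[p]$. All pairs $v_iv_{i+1}$ must be edges, and every edge $v_iv_j$ with $i<j$ must satisfy
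\begin{equation}\label{eq:prop}
b_i\ne b_j,\qquad b_{i-1}\ne b_{j-1},\qquad\text{and}\quad b_i\ne b_{j-1}\ \text{ if } j>i+1.
\end{equation}
We view it as the $p$-instance with lists $\Lambda(v_i)=\{b_{i-1},b_i\}$. We let $\sigma(\cF)$ be the least $p$ for which arbitrarily long $p$-propagation paths are repeatable in $\cF$.
\end{definition}

Remove $b_0$ from the list of $v_1$ and $b_\ell$ from the list of $v_\ell$. Then each $v_i$ with $i<\ell$ is forced to take $b_i$, which leaves no color for $v_\ell$. If some $v_t$ is deleted, then by~\eqref{eq:prop} we may give $v_i$ the color $b_i$ for $i<t$ and the color $b_{i-1}$ for $i>t$. So this restriction is a minimal \No-instance, and $\tau\le\sigma$.

An ordinary path with alternating labels is a $2$-propagation path. A hereditary class that contains all paths also contains their disjoint unions, and therefore has $\tau=\sigma=2$.

\subsection{Satisfiability}

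We use the following result as a black box. The statement is also reproduced in~\cite[Section 1]{MIT26}.

\begin{theorem}[\cite{OAI26,Ant26}]\label{thm:sat}
For every fixed $d$, satisfiability of CNF formulas with $N$ variables and clauses of size at most $d$ can be decided in time $\cO^*\bigl(2^{\cO(N\log\log N/\sqrt{\log N})}\bigr)$.
\end{theorem}

For unbounded width, it remains open whether there is an $\cO^*((2-\varepsilon)^N)$ algorithm~\cite{CDL16,MIT26}. The hypothesis $s=1$ says that there is none even for formulas with at most $N^{\log N}$ clauses. It is formally stronger than the hypothesis for arbitrary formulas, and it follows from the hypothesis for formulas of polynomial size.

\subsection{VC-Dimension}

The \emph{traces} of a set system on a set $Y$ are the intersections of its members with $Y$. Its \emph{VC-dimension} is the largest size of a set $Y$ all of whose subsets are traces. By the Sauer--Shelah lemma, a system of VC-dimension at most $\Delta$ has at most $(|Y|+1)^\Delta$ traces on $Y$. Conversely, a fixed polynomial bound on the number of traces bounds the VC-dimension. The VC-dimension of a graph is that of its system of closed neighborhoods.

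\begin{theorem}[\cite{VC71}]\label{thm:vc}
For all $\Delta$ and $\eta>0$ there is a $t$ with the following property. For every set system of VC-dimension at most $\Delta$ on a finite ground set, and every probability distribution $\mu$ on that ground set, there is a sequence of $t$ elements such that for every member $A$ of the system, the fraction of the sequence that lies in $A$ differs from $\mu(A)$ by at most $\eta$.
\end{theorem}

Such a sequence is called an \emph{$\eta$-approximation} of $\mu$.

\section{Upper Bounds}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}(a). In Section~\ref{sec:cont} we show how to destroy all copies of finitely many non-repeatable instances with polynomially many guesses. In Section~\ref{sec:below} we show that finitely many are enough. We begin with the subroutines that finish the algorithm. Part (i) refines the branching of~\cite{JJ17}, and part (ii) is the encoding used in~\cite{KPSXZ26}.

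\begin{lemma}\label{lem:finish}
Fix $d\ge1$, and consider inputs $(G,\Lambda,X)$ for which one can test in polynomial time whether a partial coloring of $X$ is bad.
\begin{enumerate}
\item[(i)] If every inclusion-minimal bad coloring uses a given color $z$ at most $d$ times, then the input can be solved in time $\cO^*((q^d-1)^{k/d})$.
\item[(ii)] If every inclusion-minimal bad coloring colors at most $d$ vertices, then the input can be solved in time $\cO^*\bigl(2^{\cO(k\log\log k/\sqrt{\log k})}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We search for a non-bad extension of a partial coloring $\alpha$ to all of $X$, starting with the empty coloring. If $\alpha$ is bad, this branch fails. Otherwise we extend $\alpha$ by giving color $z$ to all remaining vertices. If the result is not bad, we are done. If it is bad, we shrink it to a minimal bad coloring $\beta$. Let $Y$ be the set of vertices colored by $\beta$ but not by $\alpha$, so that $1\le|Y|\le d$. No solution extending $\alpha$ gives color $z$ to all of $Y$, and we branch on the other $q^{|Y|}-1$ colorings of $Y$. Since $(q^y-1)^{1/y}$ increases with $y$, the search tree has at most $(q^d-1)^{k/d}$ leaves.

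(ii) We take a Boolean variable for each pair in $X\times[q]$. We add clauses saying that each vertex has exactly one color, and a clause excluding each bad coloring of at most $d$ vertices. The formula has $qk$ variables and width at most $\max\{q,d\}$, so Theorem~\ref{thm:sat} applies.
\end{proof}

\subsection{Polynomially Many Containers}\label{sec:cont}

Two vertex sets \emph{touch} if they intersect or are joined by an edge. Suppose that a family of small vertex sets has no $m$ pairwise non-touching members. We want to cover all independent sets by few containers, each of which includes no member of the family.

Branching gives $n^{\cO(\log n)}$ such containers; see Gartland and Lokshtanov~\cite{GL20} and Nikabadi and Rz\k{a}\.{z}ewski~\cite{NR26}. Hajebi, Li and Spirkl~\cite{HLS22} obtained a polynomial bound for three-vertex paths. We need a polynomial bound for arbitrary families, and obtain it when the VC-dimension is bounded. The proof borrows the combination of the minimax theorem with $\eta$-approximations from the sample compression scheme of Moran and Yehudayoff~\cite{MY16}. Related arguments appear in~\cite{AK92,CS15}.

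A vertex set is \emph{$b$-simple} if it is a Boolean combination of at most $b$ closed neighborhoods. For fixed $b$, all $b$-simple sets of a graph can be listed in polynomial time.

\begin{lemma}\label{lem:container}
For all $\Delta$, $h\ge 1$ and $m\ge2$ there is a $b$ such that the following holds. Let $\Gamma$ be a graph of VC-dimension at most $\Delta$. Let $\cK$ be a family of nonempty vertex sets of size at most $h$ that has no $m$ pairwise non-touching members. Then for every independent set $I$ there is a $b$-simple set $R$ that meets every member of $\cK$ and satisfies $|R\cap I|\le b$.
\end{lemma}

\begin{proof}
We may assume that $\cK\neq\emptyset$. Put $\eta=1/(3hm^2)$, and for a vertex $w$ let $\cK_w=\{K\in\cK: K\cap N[w]\ne\emptyset\}$. The trace of $\cK_w$ on $x$ members of $\cK$ is determined by the trace of $N[w]$ on their union. There are thus at most $(hx+1)^\Delta$ such traces, and the system of all sets $\cK_w$ has bounded VC-dimension. Let $t$ be the length of the $\eta$-approximations that Theorem~\ref{thm:vc} provides for it. Call a vertex set \emph{admissible} if it is $ht$-simple and contains at most one vertex of $I$.

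\begin{claim}
For every distribution $\mu$ on $\cK$, some admissible set meets a $\mu$-random member of $\cK$ with probability at least $\eta$.
\end{claim}

\begin{proof}
If $\mu(\cK_w)\ge\eta$ for some $w\in I$, then we take $N[w]$, which meets $I$ only in $w$. So assume that $\mu(\cK_w)<\eta$ for all $w\in I$.

Among $m$ independent samples from $\mu$, some two touch. Hence two independent samples $K,K'$ touch with probability at least $1/\binom m2\ge2/m^2$. Call a vertex $w$ \emph{heavy} if $\mu(\cK_w)>3\eta$. If $K$ has no heavy vertex, then $K'$ touches it with probability at most $3\eta h=1/m^2$. It follows that $K$ contains a heavy vertex with probability at least $1/m^2\ge\eta$.

Let $K_1,\ldots,K_t$ be an $\eta$-approximation of $\mu$. Let $A$ be the set of vertices $w$ such that $N[w]$ meets $K_i$ for at least $2\eta t$ indices $i$. Then $A$ contains every heavy vertex and no vertex of $I$. Moreover, $A$ is a Boolean combination of the sets $N[u]$ with $u\in\bigcup_iK_i$. So $A$ is as required.
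\end{proof}

By the minimax theorem, there is a distribution $\nu$ on the admissible sets such that each $K\in\cK$ meets a $\nu$-random set with probability at least $\eta$. Consider the set system whose ground set consists of the admissible sets, and which has one member $\{A: A\cap K\neq\emptyset\}$ for each $K\in\cK$.

Any $x$ admissible sets are defined from the neighborhoods of at most $htx$ vertices. Which of these sets contain a vertex $w$ is determined by the trace of $N[w]$ on those vertices. Since $|K|\le h$, the system has at most $(htx+1)^{\Delta h}$ traces on the $x$ sets, so its VC-dimension is bounded.

Let $A_1,\ldots,A_{t'}$ be an $(\eta/2)$-approximation of $\nu$. Here $t'$ depends only on $\Delta$, $h$ and $m$. Every $K\in\cK$ meets some $A_i$. Thus $R=\bigcup_iA_i$ satisfies the lemma with $b=htt'$.
\end{proof}

We apply the lemma to the Cartesian product $H\,\square\,K_q$. Its vertex set is $V(H)\times[q]$. Two distinct vertices $(u,a)$ and $(v,a')$ are adjacent if $u=v$, or if $a=a'$ and $uv\in E(H)$. A proper coloring $\gamma$ of $H$ yields the independent set $\{(v,\gamma(v)):v\in V(H)\}$.

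\begin{lemma}\label{lem:vc}
If $H$ is $q$-colorable and has no induced path on $\ell$ vertices, then the VC-dimension of $H\,\square\,K_q$ is bounded in terms of $q$ and $\ell$.
\end{lemma}

\begin{proof}
Fix a proper $q$-coloring of $H$. If $H$ has large VC-dimension, then there is a large monochromatic set $Y$ all of whose subsets are traces. For distinct $x,y\in Y$, choose $w_{xy}$ with $N[w_{xy}]\cap Y=\{x,y\}$. These vertices are distinct, and they lie outside $Y$ because $Y$ is independent. By Ramsey's theorem there are $y_1,\ldots,y_\ell\in Y$ such that all $w_{y_iy_j}$ have the same color. Then $y_1,w_{y_1y_2},y_2,\ldots,y_\ell$ is an induced path, a contradiction. So $H$ has bounded VC-dimension, say $\Delta$.

Now take $x$ vertices of the product, and let $Y$ be their projection to $H$. The trace of $N[(v,a)]$ on them is determined by $a$, $N[v]\cap Y$ and $\{v\}\cap Y$. There are thus at most $q(x+1)^{\Delta+1}$ traces.
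\end{proof}

\subsection{Below the Threshold}\label{sec:below}

The next lemma isolates the branching step that was applied along a treedepth decomposition in~\cite{JJ17}. We use it for both the upper and the lower bounds.

\begin{lemma}\label{lem:step}
Let the $q$-instance $(H,\Lambda)$ be a minimal \No-instance on $h\ge2$ vertices, and let $v\in V(H)$. For $a\in\Lambda(v)$, obtain $\Lambda_a$ by removing $a$ from the lists of the neighbors of $v$. Then for some $a\in\Lambda(v)$, the instance $(H-v,\Lambda_a)$ has a minimal \No-subinstance that has at least $(h-1)/q$ vertices and contains a neighbor $u$ of $v$ with $a\in\Lambda(u)$.
\end{lemma}

\begin{proof}
For each $a\in\Lambda(v)$, the instance $(H-v,\Lambda_a)$ is a \No-instance. Let $U_a$ be the vertex set of a minimal \No-subinstance of it. The subinstance of $(H,\Lambda)$ on $\{v\}\cup\bigcup_aU_a$ is not colorable, so by minimality it is all of $H$. Hence $|U_a|\ge(h-1)/q$ for some $a$. Again by minimality, $H[U_a]$ is colorable from $\Lambda$. So $\Lambda_a$ differs from $\Lambda$ at some $u\in U_a$.
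\end{proof}

\begin{corollary}\label{cor:gap}
Let $g\ge1$. If a $q$-instance is a minimal \No-instance on more than $g$ vertices, then some restriction of it is a minimal \No-instance on more than $g$ and at most $qg+1$ vertices.
\end{corollary}

\begin{proof}
As long as there are more than $qg+1$ vertices, Lemma~\ref{lem:step} gives a smaller minimal \No-instance that still has more than $g$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $q<\tau$, there is a $g\ge1$ such that no minimal \No-instance with $q$ colors and more than $g$ vertices is repeatable. Call a $q$-instance \emph{medium} if it is a minimal \No-instance on more than $g$ and at most $qg+1$ vertices. Up to isomorphism there are finitely many medium instances, and none of them is repeatable.

Let $(G,\Lambda,X)$ be the input, and let $\Gamma=(G-X)\,\square\,K_q$. For every medium instance $(H,L)$ in which $H$ is an induced subgraph of $G-X$, form the set $\{(v,a):v\in V(H),\ a\in L(v)\}$. Let $\cK$ be the family of these sets. It can be computed in polynomial time, and its members are nonempty and have size at most $h=q(qg+1)$.

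If two members of $\cK$ do not touch, then the corresponding subgraphs are disjoint, and every edge between them joins vertices with disjoint lists. Hence pairwise non-touching members that come from isomorphic instances induce a repetition of that instance in $G-X$, and this repetition belongs to $\cF$. By the pigeonhole principle there is an $m\ge2$, depending only on $\cF$ and $q$, such that $\cK$ has no $m$ pairwise non-touching members.

Since $\tau>2$, the class $\cF$ omits some path. Let $\Delta$ be the bound of Lemma~\ref{lem:vc} for this path, and let $b$ be the constant of Lemma~\ref{lem:container} for $\Delta$, $h$ and $m$. The algorithm goes through all pairs $(R,Z)$ in which $R$ is a $b$-simple set of $\Gamma$ that meets every member of $\cK$, and $Z$ is a set of at most $b$ vertices of $G-X$. There are polynomially many pairs. For each pair it sets $X'=X\cup Z$ and
\[
\Lambda'(v)=\begin{cases}\Lambda(v)&\text{if }v\in X',\\ \{a\in\Lambda(v):(v,a)\notin R\}&\text{otherwise.}\end{cases}
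\]

\begin{claim}
$(G,\Lambda)$ is colorable if and only if one of the instances $(G,\Lambda')$ is colorable.
\end{claim}

\begin{proof}
Lists only shrink, which proves one direction. For the other, let $\gamma$ be a coloring of $(G,\Lambda)$. Then $G-X$ is $q$-colorable, so $\Gamma$ has VC-dimension at most $\Delta$. Apply Lemma~\ref{lem:container} to $I=\{(v,\gamma(v)):v\notin X\}$ to obtain $R$, and let $Z$ be the projection of $R\cap I$ to $G-X$. For this pair, $\gamma$ respects $\Lambda'$.
\end{proof}

\begin{claim}\label{cl:small}
Every restriction of $(G-X',\Lambda')$ that is a minimal \No-instance has at most $g$ vertices.
\end{claim}

\begin{proof}
Otherwise, by Corollary~\ref{cor:gap}, some restriction is medium. The corresponding member of $\cK$ avoids $R$, contrary to the choice of $R$.
\end{proof}

It remains to solve each input $(G,\Lambda',X')$. By Claim~\ref{cl:small}, we can test whether a partial coloring of $X'$ is bad by inspecting $G[X']$ and all sets of at most $g$ vertices of $G-X'$. If a partial coloring makes such a set uncolorable, it still does so when we keep only one responsible neighbor for each color removed from each of its lists. A violated list or edge involves at most two vertices. Thus minimal bad colorings color at most $qg$ vertices. Since $|X'|\le k+b$, Lemma~\ref{lem:finish}(ii) gives the claimed running time. Using Lemma~\ref{lem:finish}(i) instead gives $\cO^*((q-\varepsilon)^k)$ without Theorem~\ref{thm:sat}.
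\end{proof}

\section{Lower Bounds}\label{sec:lower}

In this section we prove the remaining parts of Theorem~\ref{thm:main}. Section~\ref{sec:express} reduces the task to building gadgets that forbid one partial coloring of the modulator. Sections~\ref{sec:above} and~\ref{sec:full} build the gadgets for parts (b) and (c).

\subsection{From Gadgets to Lower Bounds}\label{sec:express}

Membership in $\cF$ may be undecidable, so a reduction may be unable to find its gadgets. We first give it a short advice string, and then remove the advice by exhaustive search.

\begin{definition}
Let $\emptyset\ne D\subseteq[q]$. The class $\cF$ \emph{expresses $D$} if there is a polynomial-time algorithm with the following behavior. Its input consists of a set $X$, an integer $r\ge2$ in unary, an advice string, and nonempty partial colorings $\beta_1,\ldots,\beta_m$ of $X$, each of which gives colors from $D$ to at most $r$ vertices. For every $r$ there is an advice string of length $r^{\cO(1)}$ with which the algorithm always outputs a $q$-instance $(G,\Lambda)$ such that:
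\begin{itemize}
\item $X\subseteq V(G)$ and $G-X\in\cF$;
\item a coloring $\gamma\colon X\to[q]$ extends to a coloring of $(G,\Lambda)$ if and only if it extends none of $\beta_1,\ldots,\beta_m$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:express}
If $\cF$ expresses $D$, then $c_\cF(q)\ge\max\{\sqrt2,|D|\}^s$.
\end{lemma}

\begin{proof}
Suppose that \LCol{q} on $\cF+kv$ graphs can be solved in time $\cO^*(c^k)$. Consider a formula with $N$ variables and $M\le N^{\log N}$ clauses. We may assume that no clause mentions a variable twice.

We first reduce the width to $w=\lceil\log^3N\rceil$ by Schuler's branching~\cite{Sch05}. While some clause has more than $w$ literals, we either replace it by its first $w$ literals, or set these literals to false and simplify. A branch has at most $M$ steps of the first kind and at most $N/w$ of the second. So we get at most $(M+2)^{N/w}=2^{o(N)}$ formulas of width at most $w$, one of which is satisfiable exactly when the input is. Let $\psi$ be one of them. We reject it if it has an empty clause, and otherwise encode it as follows.

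If $d=|D|\ge2$, we group the variables as in~\cite{LMS11}. Fix a constant $B$, and form groups of at most $\lfloor B\log d\rfloor$ variables. Each group gets $B$ vertices of $X$ with list $D$, and a surjection from $D^B$ onto its truth assignments. For each clause, consider the at most $w$ groups that contain its variables. We forbid every coloring of their vertices from $D$ that encodes an assignment falsifying the clause. Here $r=wB$ and $k=B\lceil N/\lfloor B\log d\rfloor\rceil$, and at most $Md^{wB}$ partial colorings are forbidden.

If $D=\{z\}$, choose a color $z'\ne z$. For each variable, $X$ gets two adjacent vertices with list $\{z,z'\}$, one for each literal. Color $z$ marks the false literal. For each clause we forbid giving color $z$ to all its literals. Here $r=w$ and $k=2N$.

The additional lists and edges lie inside $X$, so they do not affect $G-X$. In both cases the instance has size $2^{(\log N)^{\cO(1)}}$. With the right advice, we thus decide $\psi$ in time $c^k2^{(\log N)^{\cO(1)}}$. Fixing a variable increases neither the width nor the number of clauses. Hence the same advice lets us find a satisfying assignment, if there is one, by fixing the variables one at a time.

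There are only $2^{(\log N)^{\cO(1)}}$ advice strings. We run the search with each of them, stop runs that exceed the time bound, and accept only after verifying an assignment. Wrong advice then does no harm, and the total time is $c^k2^{o(N)}$.

For $d=1$ this gives $2^s\le c^2$. For $d\ge2$ it gives $2^s\le c^{B/\lfloor B\log d\rfloor}$ for every $B$, and hence $c\ge d^s$.
\end{proof}

The next lemma lets a short string describe arbitrarily many copies of a gadget.

\begin{lemma}\label{lem:ramsey}
Let $(H,\Lambda)$ be repeatable in the hereditary class $\cF$. Then there is a set $J\subseteq V(H)^2$ of pairs with disjoint lists such that, for every $m$, the following graph is in $\cF$: take $m$ copies of $H$, and for $i<j$ join $u$ in copy $i$ to $v$ in copy $j$ exactly when $(u,v)\in J$.
\end{lemma}

\begin{proof}
In a repetition with many copies, color each pair of copies by the set $J$ that describes the edges between them. By Ramsey's theorem and heredity, for each $m$ some $J$ works. There are finitely many choices of $J$, so one works for infinitely many $m$, and then for all $m$.
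\end{proof}

\subsection{No Subexponential Algorithm Above the Threshold}\label{sec:above}

Theorem~\ref{thm:main}(b) follows from Lemma~\ref{lem:express} and the next lemma.

\begin{lemma}
If $\cF$ is hereditary and $q>\tau$, then $\cF$ expresses $D=\{\tau+1,\ldots,q\}$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:gap}, there is a repeatable $\tau$-instance $(H,L)$ that is a minimal \No-instance on more than $\tau r$ and at most $\tau^2r+1$ vertices. Delete a vertex and color the rest. Choose $r$ vertices that receive the same color, and call them \emph{ports}. They are pairwise nonadjacent, and their lists have a common color. The advice consists of $(H,L)$, the ports, and the set $J$ of Lemma~\ref{lem:ramsey}.

Let $G-X$ consist of $m$ copies of $(H,L)$ joined according to $J$, one for each partial coloring $\beta=\beta_j$. The vertices of $X$ are pairwise nonadjacent and have full lists. Each vertex $x$ colored by $\beta$ gets its own port in the copy for $\beta$. We join $x$ to that port, and add $\beta(x)$ to the list of the port. Since $J$ contains no pair of ports, the edges between copies remain inactive. We may therefore consider each copy separately.

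If $\gamma\colon X\to[q]$ extends $\beta$, then no port of the copy can use its added color, so the copy cannot be colored. Otherwise, the set $T$ of vertices $x$ that are colored by $\beta$ and have $\gamma(x)\ne\beta(x)$ is nonempty. For each $x\in T$, give the port of $x$ the color $\beta(x)$. By minimality, the rest of the copy can be colored from $L$, which uses only colors in $[\tau]$. Ports are pairwise nonadjacent, so the copy is properly colored. A vertex $x\notin T$ with a neighbor in the copy has color $\beta(x)>\tau$, so it causes no conflict either.
\end{proof}

\subsection{No Improvement of the Base for Many Colors}\label{sec:full}

The preceding gadget cannot test the modulator for the colors that it uses internally. To overcome this we need more structure, which every large minimal \No-instance turns out to contain.

\begin{lemma}
Every hereditary class with $\tau<\infty$ has $\sigma\le\tau(\tau-1)$.
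\end{lemma}

\begin{proof}
Fix $\ell\ge2$. Take a repeatable minimal \No-instance $(H_0,\Lambda_0)$ with $\tau$ colors, so large that Lemma~\ref{lem:step} can be applied $\ell+2$ times in succession. Let $v_0$ be any of its vertices. For $i=0,\ldots,\ell+1$, apply the lemma to $(H_i,\Lambda_i)$ and $v_i$. This gives a color $a_i\in\Lambda_i(v_i)$, a minimal \No-instance $(H_{i+1},\Lambda_{i+1})$, and a neighbor $v_{i+1}\in V(H_{i+1})$ of $v_i$ with $a_i\in\Lambda_i(v_{i+1})$.

Let $v_iv_j$ be an edge with $i<j\le\ell+1$. Then $a_i\notin\Lambda_{i+1}(v_j)$. Since lists only shrink, $a_j\in\Lambda_{i+1}(v_j)$. If $j>i+1$, then also $a_{j-1}\in\Lambda_{j-1}(v_j)\subseteq\Lambda_{i+1}(v_j)$. Therefore
\begin{equation}\label{eq:forward}
a_i\ne a_j,\qquad\text{and}\quad a_i\ne a_{j-1}\ \text{ if } j>i+1.
\end{equation}

Put $b_i=(a_i,a_{i+1})$ for $0\le i\le\ell$. These are pairs of distinct colors, so there are at most $\tau(\tau-1)$ labels. We check~\eqref{eq:prop} for an edge $v_iv_j$ with $1\le i<j\le\ell$. By~\eqref{eq:forward}, the labels $b_i$ and $b_j$ differ in the first coordinate, and $b_{i-1}$ and $b_{j-1}$ differ in the second. If $j>i+1$, then $b_i$ and $b_{j-1}$ differ in the first. So $v_1,\ldots,v_\ell$ induce a propagation path.

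The first coordinates of $b_{i-1}$ and $b_i$ both lie in $\Lambda_0(v_i)$. Hence vertices with disjoint lists under $\Lambda_0$ have no label in common. Every repetition of $(H_0,\Lambda_0)$ therefore induces a repetition of the propagation path.
\end{proof}

The next construction generalizes the path gadget of~\cite{JJ17}. Together with Lemma~\ref{lem:express}, it proves Theorem~\ref{thm:main}(c).

\begin{lemma}\label{lem:full}
If $\cF$ is hereditary and $q\ge2\sigma$, then $\cF$ expresses $[q]$.
\end{lemma}

\begin{proof}
Every word of length at least $r^p$ over $p$ letters has a nonempty segment in which each letter that occurs does so at least $r$ times. This is clear for $p=1$. For larger $p$, suppose that some letter occurs between $1$ and $r-1$ times. Its occurrences cut the word into at most $r$ pieces, one of which has length at least $r^{p-1}$, and we use induction.

Apply this to the labels of a repeatable $\sigma$-propagation path on $r^\sigma$ vertices. We obtain a repeatable $\sigma$-propagation path $v_1,\ldots,v_\ell$ with $2\le\ell\le r^\sigma$, such that every label among $b_1,\ldots,b_\ell$ occurs there at least $r$ times. The advice consists of this path and its set $J$ from Lemma~\ref{lem:ramsey}. Partition $[q]$ into sets $Q_b$ of size at least two, one for each label $b$ among $b_1,\ldots,b_\ell$.

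Let $G-X$ consist of $m$ copies of the path joined according to $J$. The vertices of $X$ are pairwise nonadjacent and have full lists. Consider the copy for $\beta=\beta_j$. For each vertex $x$ colored by $\beta$, choose its own index $i(x)$ with $\beta(x)\in Q_{b_{i(x)}}$, and join $x$ to $v_{i(x)}$. Choose colors $e_i\in Q_{b_i}$ for $i\in[\ell]$ such that $e_{i(x)}\ne\beta(x)$ for all these $x$. The list of $v_i$ consists of
\[
e_{i-1}\ \text{ if } i>1,\qquad e_i\ \text{ if } i<\ell,\qquad\text{and}\quad \beta(x)\ \text{ if } i=i(x).
\]
Each of these colors lies in $Q_b$ for a label $b\in\{b_{i-1},b_i\}$. Edges between copies are therefore inactive, and we may again consider each copy separately.

Suppose that $\gamma\colon X\to[q]$ extends $\beta$. Then $v_{i(x)}$ cannot use $\beta(x)$. So $v_i$ is forced to take $e_i$ for $i=1,\ldots,\ell-1$, and no color is left for $v_\ell$.

Otherwise, the set $T=\{i(x):\gamma(x)\ne\beta(x)\}$ is nonempty. Let $t=\max T$. Give $v_i$ the color $\beta(x)$ if $i=i(x)\in T$, the color $e_i$ if $i<t$ and $i\notin T$, and the color $e_{i-1}$ if $i>t$. The color of $v_i$ then lies in $Q_{b_i}$ for $i\le t$, and in $Q_{b_{i-1}}$ for $i>t$. By~\eqref{eq:prop}, only the edge $v_tv_{t+1}$ could be monochromatic. If this edge exists, its ends have the colors $\beta(x)$ and $e_t$, where $t=i(x)$, and these differ.

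Finally, consider an edge $xv_i$ with $i=i(x)$. If $i\in T$, then $v_i$ has color $\beta(x)\ne\gamma(x)$. If $i\notin T$, then $\gamma(x)=\beta(x)\in Q_{b_i}\setminus\{e_i\}$. This color is neither $e_i$ nor $e_{i-1}$, because $b_{i-1}\ne b_i$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. For classes without large bicliques we obtain the following form of the dichotomy of~\cite{JJ17}.

\begin{corollary}\label{cor:biclique}
Let $\cF$ be hereditary with $K_{t,t}\notin\cF$ for some $t$. If $\cF$ omits a path, then $c_\cF(q)=1$ for all $q\ge3$. Otherwise $c_\cF(q)\ge q^s$ for all $q\ge3$.
\end{corollary}

\begin{proof}
Suppose that $\cF$ omits a path. It is shown in~\cite[Sections 3.2 and 5]{JJ17} that, for every $q$, the $(q+1)$-colorable members of $\cF$ then have bounded treedepth, and that the minimal \No-instances on $\cF$ therefore have bounded size. So $\tau=\infty$.

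Otherwise $\sigma=2$, which settles $q\ge4$. For $q=3$ we use the gadget of~\cite[Section 4.2]{JJ17}. Given a tuple of colors, it is a path with lists and distinguished vertices, constructed in polynomial time. It has a list coloring in which each distinguished vertex avoids a prescribed color if and only if the prescribed colors differ from the given tuple. Disjoint copies of this gadget show that $\cF$ expresses $[3]$.
\end{proof}

\section{Tightness of the Boundary}\label{sec:tight}

One might hope to decide the case $q=\tau$ by a closer look at the repeatable instances, or to use fewer than $2\sigma$ colors in Lemma~\ref{lem:full}. In this section we rule out both by proving Theorem~\ref{thm:tight}. Like the infinite families of obstructions in~\cite{CGSZ17,HMRSV15}, our graphs are paths with periodic chords.

Fix $p\ge4$. For a set $S$ of positive integers, let $W_S$ be the following graph on the positive integers. Consecutive integers are adjacent. In addition, $i$ and $j$ are adjacent if $i,j\notin S$ and $i-j\not\equiv0,\pm1\pmod p$. Put
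\[
S_0=\emptyset,\qquad S_1=\{p2^i+i:i\ge1\},\qquad S_2=\{pi^2+i:i\ge1\},
\]
and let $\cF_j$ consist of the finite graphs isomorphic to induced subgraphs of $W_{S_j}$. In $S_1$ and $S_2$, the $i$-th element is congruent to $i$ modulo $p$, and the gaps between successive elements exceed $2p$ and tend to infinity. Below, $S$ is any of the three sets.

Let $(H,\Lambda)$ be a $q$-instance on a finite induced subgraph of $W_S$. For a map $t\colon[q]\to\mathbb Z_p$, obtain $\Lambda^t$ by removing each color $a$ from every vertex outside $S$ whose residue is neither $t(a)$ nor $t(a)+1$. An \emph{active component} is a component of the spanning subgraph formed by the active edges.

\begin{lemma}\label{lem:types}
\begin{enumerate}
\item[(i)] Every coloring of $(H,\Lambda)$ respects $\Lambda^t$ for some $t$.
\item[(ii)] Under $\Lambda^t$, every active edge has the form $\{i,i+1\}$. If $i,i+1\notin S$, then every color $a$ that they share has $t(a)\equiv i$.
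\item[(iii)] If $t$ is not surjective, then every active component under $\Lambda^t$ has at most $2p$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside $S$, any two vertices of a color class have equal or consecutive residues. Since $p\ge4$, they all lie in two consecutive residue classes. This proves (i), and (ii) is immediate from the definitions.

For (iii), let $\rho$ be a residue that $t$ misses. A larger component would contain two active edges $\{i,i+1\}$ and $\{i+p,i+p+1\}$ with $i\equiv\rho$. By (ii) both meet $S$, although distinct elements of $S$ differ by more than $2p$.
\end{proof}

\begin{lemma}\label{lem:value}
Each of $\cF_0,\cF_1,\cF_2$ has $\tau=\sigma=p$.
\end{lemma}

\begin{proof}
An interval that avoids $S$ is a $p$-propagation path, with labels $b_i=i\bmod p$. It has arbitrarily many translates by multiples of $p$ that avoid $S$ and are far apart. These induce a repetition, so $\sigma\le p$.

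Now let $(H,\Lambda)$ be a \No-instance with $q<p$ colors. No map $t$ is surjective. By Lemma~\ref{lem:types}(iii), each $(H,\Lambda^t)$ has a \No-subinstance on at most $2p$ vertices. By Lemma~\ref{lem:types}(i), the union of these $p^q$ vertex sets is not colorable from $\Lambda$. So minimal \No-instances have bounded size, and $\tau\ge p$.
\end{proof}

An algorithm is not given an embedding of $G-X$ into $W_S$. The next lemma replaces it by guessing.

\begin{lemma}\label{lem:guess}
Given $(H,\Lambda)$ as an abstract instance, one can compute in polynomial time a family of list assignments $\Lambda'$, each obtained from $\Lambda$ by shrinking lists, with two properties. First, under each $\Lambda'$ all active components are paths. Second, every coloring of $(H,\Lambda)$ respects some $\Lambda'$ in the family whose lists are contained in those of some $\Lambda^t$.
\end{lemma}

\begin{proof}
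For each color $a$, we guess vertex sets $Y$ and $U$ with $|Y|\le2$ and $|U|\le4$, and remove $a$ from the lists of the vertices in $\bigcup_{y\in Y}N(y)\setminus U$. We keep the outcomes in which all active components are paths.

Let $I$ be the class of color $a$ in some coloring, and let $V_\rho$ be the set of vertices of $H$ outside $S$ with residue $\rho$. If all $V_\rho$ are empty, take $Y=U=\emptyset$. Otherwise choose $\rho$ with $V_\rho\ne\emptyset$ and $I\setminus S\subseteq V_\rho\cup V_{\rho+1}$. Let $Y$ contain one vertex of $V_\rho$, and one vertex of $V_{\rho+1}$ if there is one. Let $U$ be the set of neighbors of $Y$ in $I$. Every edge between $Y$ and $I$ joins consecutive integers, so $|U|\le4$.

With this guess, all vertices of $I$ keep color $a$. Outside $S$, the color survives only within $V_\rho\cup V_{\rho+1}$ if $V_{\rho+1}\neq\emptyset$, and only within $V_{\rho-1}\cup V_\rho$ otherwise. Making these guesses for all colors gives lists contained in those of some $\Lambda^t$. By Lemma~\ref{lem:types}(ii), this outcome is kept.
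\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The values of $\tau$ and $\sigma$ are given by Lemma~\ref{lem:value}. Both of our algorithms apply Lemma~\ref{lem:guess} to $G-X$ and try each $\Lambda'$, leaving the lists on $X$ unchanged. It suffices to solve the resulting input whenever $\Lambda'$ is contained in some $\Lambda^t$, and never to answer \Yes{} wrongly. Since active components are paths, badness can be tested by dynamic programming.

We first describe a minimal bad coloring $\beta$ that colors more than two vertices. Such a coloring violates no list or edge of $G[X]$, so $(G-X,\Lambda'_\beta)$ has a minimal \No-subinstance $P$. The edges of $P$ that are active under $\Lambda'_\beta$ form a path through all its vertices. Every interior vertex of this path has at least two colors under $\Lambda'_\beta$, since otherwise colorings of its two sides could be combined. By the minimality of $\beta$, for every color $a$ we have
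\begin{equation}\label{eq:count}
|\beta^{-1}(a)|\le\bigl|\{u\in V(P):a\in\Lambda'(u)\setminus\Lambda'_\beta(u)\}\bigr|.
\end{equation}

\begin{claim}
If $3\le q\le2p-1$, then $c_{\cF_0}(q)<q$.
\end{claim}

\begin{proof}
Let $\Lambda'$ be contained in $\Lambda^t$. If $t$ is not surjective, then by Lemma~\ref{lem:types}(iii) and~\eqref{eq:count}, a minimal bad coloring uses each color at most $2p$ times.

If $t$ is surjective, then some residue has a unique preimage $z$. Let $u$ be an interior vertex of $P$ with $z\in\Lambda'(u)$. One of its two path edges is $\{i,i+1\}$ with $i\equiv t(z)$. This edge is active under $\Lambda'_\beta$, and by Lemma~\ref{lem:types}(ii) the shared color is $z$. So $z\in\Lambda'_\beta(u)$. By~\eqref{eq:count}, a minimal bad coloring uses $z$ at most twice.

We therefore run the algorithm of Lemma~\ref{lem:finish}(i) with $d=2p$, for every $\Lambda'$ and every color $z$. We abandon a run if it would have to branch on more than $d$ vertices.
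\end{proof}

\begin{claim}
$c_{\cF_1}(p)=1$.
\end{claim}

\begin{proof}
If all active components under $\Lambda'$ have at most $2p$ vertices, then by~\eqref{eq:count} we can apply Lemma~\ref{lem:finish}(ii). Otherwise, call a vertex of $G-X$ \emph{rich} if it has at least three colors under $\Lambda'$. Let $Z$ be the set of rich vertices whose active component contains another rich vertex. We discard $\Lambda'$ if $|Z|>\log n$.

This does not happen when $\Lambda'$ is contained in some $\Lambda^t$. Indeed, $t$ is then a bijection by Lemma~\ref{lem:types}(iii), so all rich vertices lie in $S_1$. If the $i$-th and $j$-th elements of $S_1$ lie in one active component, where $i<j$, then $n\ge p(2^j-2^i)\ge2^j$. So $Z$ lies among the first $\log n$ elements of $S_1$.

Now move $Z$ into the modulator. Every active component outside the new modulator has at most one rich vertex. An interior vertex of $P$ that is not rich has lost no color. By~\eqref{eq:count}, minimal bad colorings of the new modulator color at most $3p$ vertices, and Lemma~\ref{lem:finish}(ii) applies. The new modulator has at most $2\max\{k,\log n\}$ vertices, so the running time is $\cO^*(2^{o(k)})$.
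\end{proof}

\begin{claim}
For $q=p$ the class $\cF_2$ expresses all colors. Hence $c_{\cF_2}(p)\ge p^s$.
\end{claim}

\begin{proof}
Identify the colors with $\mathbb Z_p$. Split the first $mpr$ elements of $S_2$ into $m$ consecutive groups of $pr$ elements. For $\beta=\beta_j$, take the shortest interval that contains the $j$-th group in its interior. These intervals have polynomial total length, and vertices of different intervals are neither equal nor consecutive. Let $G-X$ be the subgraph of $W_{S_2}$ that they induce. The vertices of $X$ are pairwise nonadjacent and have full lists.

A vertex $i$ has the color $i-1$ on its list unless it is first in its interval, and the color $i$ unless it is last. For each $x$ colored by $\beta$, choose its own element $i(x)$ of the $j$-th group with $i(x)-2\equiv\beta(x)$. Join $x$ to $i(x)$, and add $\beta(x)$ to the list of $i(x)$. In $G-X$, only edges between consecutive integers are active.

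If $\gamma\colon X\to\mathbb Z_p$ extends $\beta$, then each vertex $i$ of the interval but the last is forced to take color $i$, and the last has no color left. Otherwise we color as in Lemma~\ref{lem:full}. Each $i(x)$ with $\gamma(x)\ne\beta(x)$ takes $\beta(x)$. Any other vertex $i$ takes color $i$ if it precedes the last such vertex, and color $i-1$ if it follows it. A vertex $i$ that takes color $i-2$ has neighbors in $G-X$ only with colors $i-1$, $i$ or $i+1$, and these differ from $i-2$ since $p\ge4$. If $\gamma(x)=\beta(x)$, then $i(x)$ has color $i(x)$ or $i(x)-1$, which differs from $\gamma(x)$. So the coloring is proper, and Lemma~\ref{lem:express} applies.
\end{proof}

\begin{claim}
$\cF_1$ and $\cF_2$ have the same repeatable instances.
\end{claim}

\begin{proof}
Let $\{S,S'\}=\{S_1,S_2\}$. Suppose that $W_S$ contains arbitrarily large repetitions of $(H,\Lambda)$ as induced subgraphs, and fix $m$. Only finitely many elements of $S$ are within distance $m|V(H)|$ of another element. By taking many copies and discarding those that contain such an element, we find an $m$-fold repetition in which every maximal run of consecutive integers contains at most one element of $S$.

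In every residue class, $S'$ has elements with arbitrarily large gaps on both sides. We can therefore translate the runs by multiples of $p$ to places far apart, so that exactly the vertices that were in $S$ land in $S'$. This preserves edges and non-edges, so $W_{S'}$ contains the same repetition.
\end{proof}

The four claims prove the theorem.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that every hereditary class $\cF$ has a threshold $\tau$ for \Col{q} on $\cF+kv$ graphs. With fewer than $\tau$ colors, the problem reduces to satisfiability of fixed width and is subexponential in $k$. With more than $\tau$ colors, it encodes satisfiability of unbounded width. With at least $2\sigma$ colors, any improvement of the base $q$ would show that $s<1$. No assumption on bicliques, closure under disjoint union or decidability of $\cF$ is needed.

We have not classified the case $q=\tau$. By Theorem~\ref{thm:tight}, if $s>0$, any such classification must use more than the set of repeatable instances. A concrete undecided case is \Col{4} with a modulator to $P_5$-free graphs. We have also not determined the optimal base for $\tau<q<2\sigma$. A positive answer to the following question would shorten this range to $\tau<q<2\tau$.

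\begin{openproblem}
Does $\sigma(\cF)=\tau(\cF)$ hold for every hereditary class? In particular, does every sufficiently large minimal \No-instance with $q$ colors have a long $q$-propagation path as a restriction?
\end{openproblem}

\end{document}
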